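\documentclass[11pt,a4paper]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}

\begin{document}

\title{LZ77 Self-Indexing without Tries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a simpler proof of Kreft and Navarro's bounds for self-indexing on
LZ77. A text of length $n$ over $\sigma$ symbols, parsed into $n'$ phrases with
height $h$, is replaced by $2n'\log n+n'\log n'+2n'\log\sigma+O(n')+o(n)$ bits,
and the $occ$ occurrences of a pattern of length $m$ are located in time
$O(m^2h+(m+occ)\log n')$. The two Patricia trees of the original index give way
to a binary search on one sorted list. This fits in the space because only half
of the list needs pointers to the text, and a suitable half is found by
two-coloring even cycles.
\end{abstract}

\section{Introduction and Related Work}

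A self-index stores a text in compressed form, extracts any of its substrings,
and locates the occurrences of any pattern. On highly repetitive collections,
such as genomes of one species or versions of one document, the natural target
for its size is the number $n'$ of phrases in the LZ77 parsing \cite{ZL77}.
Navarro \cite{Nav20} surveys the area.

K\"arkk\"ainen and Ukkonen \cite{KU96} introduced the search scheme for such
indexes. Occurrences that touch a phrase boundary are found by cutting the
pattern in two, searching for each part, and joining the answers on a grid. The
other occurrences are copies of these. Their index needs the plain text. Kreft
and Navarro \cite{KN11} removed that need. For a text $T_{1,n}$ over
$[1,\sigma]$, their index takes
\[ 2n'\log n+n'\log n'+n'\log\delta+5n'\log\sigma+O(n')+o(n) \]
bits and locates a pattern $p_{1,m}$ in time
$O(m^2h+m\log n'+occ(\log n'+\delta\log\delta))$. Here $h$ is the height of the
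parsing and $\delta$ is the nesting depth of its sources. The $o(n)$ term can be
dropped for a factor $O(\log n)$ in time. Their journal version \cite{KN13}
finds the copies with range maximum queries, which dispenses with $\delta$.
Later indexes are faster and independent of $h$, but they use more than $O(n')$
words \cite{GGKNP14,BEGV18}. Fast access to an arbitrary LZ77 parsing within
$O(n')$ words is still open \cite{BG26}.

The intricate part of the Kreft--Navarro index is the search for the two parts
of the pattern. It uses two Patricia trees, encoded as succinct labeled trees
with perfect hashing at the nodes. Their skips are recomputed from the text, and
their answers are tentative until a later validation. The familiar alternatives
do not meet the bounds: plain binary search loses a factor $\log n'$, and the
method of Manber and Myers \cite{MM93} stores prefix lengths for which there is
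no room. Moreover, one cost is not charged in the analysis of \cite{KN11}. Each
skip of the suffix trie is recomputed from two leaves, and reaching the text
from a leaf takes $O(\log n')$ time through the grid. As written, this adds a
term $m^2\log n'$. Storing the missing pointers would add $n'\log n'$ bits.

In this paper we obtain the stated bounds, slightly improved, with no tries,
hashing, skips or validation. We sort all the left and right contexts of the
phrase boundaries into one list and make two observations.
\begin{enumerate}
\item One pointer per phrase is enough to give direct access to one entry in
every consecutive pair of the list (Lemma~\ref{lem:mark}).
\item Those entries can be searched by a binary search in which every step
either halves the interval or consumes a symbol of the query
(Lemma~\ref{lem:search}).
\end{enumerate}
The first observation also removes the uncharged cost. We cite four
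general-purpose structures, stated as Facts~\ref{f:sorted}--\ref{f:rmq}, all of
which the Kreft--Navarro index \cite{KN11,KN13} already uses. Everything else is
proved here.

Section~\ref{sec:access} follows \cite{KN10,KN11}, and
Section~\ref{sec:secondary} follows \cite{KU96,KN13}. The coloring in
Lemma~\ref{lem:mark} is the one used to route permutation networks
\cite{Wak68}; we have not seen it used to share pointers between the two axes of
an index. Lemma~\ref{lem:search} combines two known ideas: minima of an array of
common prefix lengths delimit the branches of a trie \cite{AKO04,FH11}, and
ternary search either halves or advances \cite{BS97}.

\section{Direct Access to LZ-Compressed Texts}
\label{sec:access}

We work on a RAM with words of $\Theta(\log n)$ bits, assume $\sigma\le n$, and
take logarithms in base 2. All times are worst-case.

\begin{definition}
An \emph{LZ-parsing} cuts $T$ at positions $0=e_0<e_1<\cdots<e_{n'}=n$ into
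\emph{phrases} $Z[k]=T_{e_{k-1}+1,e_k}$. Each phrase has a \emph{source}, an
occurrence in $T_{1,e_{k-1}}$ of $Z[k]$ without its last symbol. The source
starts at position $s_k$, with $s_k=1$ if it is empty.
\end{definition}

LZ77 \cite{ZL77} makes each phrase in turn as long as possible. LZ-End
\cite{KN10} does the same, but requires every nonempty source to end at a phrase
end. Our index works on any LZ-parsing. Since $e_k\le 2e_{k-1}+1$, we have
$n'\ge\log n$, so a constant number of words fits in $O(n')$ bits.

Put $\Delta_k=e_{k-1}+1-s_k$. The source of $Z[k]$ occupies
$[s_k,\,e_k-1-\Delta_k]$, and $T_x=T_{x-\Delta_k}$ for $e_{k-1}<x<e_k$.

\begin{definition}[\cite{KN11}]
Let $C[e_k]=1$, and let $C[x]=C[x-\Delta_k]+1$ for $e_{k-1}<x<e_k$. The
\emph{height} of the parsing is $h=\max_x C[x]$.
\end{definition}

\begin{fact}[\cite{Eli74,RRR02,Nav16}]
\label{f:sorted}
A nondecreasing sequence of $N\le n$ integers in $[1,n]$ can be stored in
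$N\log(n/N)+O(N)$ bits with constant-time access. If it is strictly increasing,
the terms below a given value can be counted in time $O(1+\log(n/N))$, or in
constant time if $o(n)$ more bits are allowed.
\end{fact}

\begin{fact}[\cite{MRRR03}]
\label{f:perm}
A permutation $P$ of $[1,N]$ can be stored in $N\log N+O(N)$ bits so that $P[k]$
takes constant time and $P^{-1}[j]$ takes time $O(\log N)$.
\end{fact}

We store the last symbols of the phrases in an array $L$. With
Fact~\ref{f:sorted} we store the ends $e_k$ and the sorted list $S$ of the
starts $s_k$. With Fact~\ref{f:perm} we store a permutation $P$ such that
$s_k=S[P[k]]$. Then $e_k$, $s_k$ and $\Delta_k$ take constant time. Let $t$ be
the time to find the phrase containing a given position. Thus $t=O(1)$ with the
$o(n)$ extra bits, and $t=O(1+\log(n/n'))$ without them.

\begin{lemma}
\label{lem:extract}
A substring of length $\ell\ge1$ can be extracted in time $O(t\ell h)$, and in
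time $O(t(\ell+h))$ on LZ-End.
\end{lemma}

\begin{proof}
To output a nonempty $T_{x,y}$, find the phrase $k$ containing $y$ and put
$u=\max(x,e_{k-1}+1)$. First output $T_{x,u-1}$ recursively. If $y<e_k$,
continue recursively with $T_{u-\Delta_k,\,y-\Delta_k}$. If $y=e_k$, continue
with $T_{u-\Delta_k,\,y-1-\Delta_k}$ and then write $L[k]$. Right ends decrease,
so the recursion stops. We count the nonempty calls, which cost $O(t)$ each.

Exactly $\ell$ calls write a symbol. Any other call has a nonempty second
subcall, in which $C[y]$ is smaller by one. It is therefore among the $h-1$
nearest ancestors of a writing call, and there are at most $\ell h$ calls.

A nonempty first subcall ends at $e_{k-1}$, so it writes. On LZ-End, so does a
nonempty second subcall of a writing call, as it ends where a source ends. The
calls that do not write then form a single chain from the initial call, of
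length less than $h$. \qed
\end{proof}

\section{Pattern Searches}

An occurrence of $p_{1,m}$ is \emph{primary} if it contains some position $e_k$,
and \emph{secondary} otherwise \cite{KU96}. We find the primary occurrences by
searching, and derive the secondary ones from them.

\subsection{Primary Occurrences}

\paragraph{The Keys and the Grid.}
Phrase $k$ \emph{owns} two strings, its \emph{left key} $0\cdot Z[k]^{rev}$ and
its \emph{right key} $1\cdot T_{e_k+1,n}$, each padded with infinitely many 0s.
Let $K_1\le\cdots\le K_{2n'}$ be all the keys in lexicographic order, with ties
broken arbitrarily. The left keys form the first half of this list. The keys are
not stored. Given the position of a key in the list and its owner, any one of
its symbols can be read in time $O(th)$ by Lemma~\ref{lem:extract}.

For each phrase, with left key $K_j$ and right key $K_{j'}$, we put a point
$(j,j')$ on the grid $[1,n']\times[n'+1,2n']$. We store the grid as a wavelet
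tree.

\begin{fact}[\cite{GGV03,MN07}, with the bitmaps of \cite{Pat08}]
\label{f:grid}
A set of $N$ points on an $N\times N$ grid, one in each row and column, can be
stored in $N\log N+O(N)$ bits so that a rectangle is tested for emptiness in
time $O(\log N)$ and its $r$ points are listed in time $O((1+r)\log N)$.
\end{fact}

\paragraph{Marking Half of the Keys.}
We have room for the owners of only $n'$ of the $2n'$ keys. To choose them, call
$K_{2r-1},K_{2r}$ the $r$th \emph{pair} of the list.

\begin{lemma}
\label{lem:mark}
The keys can be marked so that each pair contains exactly one marked key and
each phrase owns exactly one marked key.
\end{lemma}

\begin{proof}
The pairs form a perfect matching on the $2n'$ keys, and the phrases form
another. The union of two perfect matchings consists of disjoint even cycles,
possibly of length two. Mark every second key along each cycle. \qed
\end{proof}

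We store one mark bit per key, and an array $id[1,n']$ holding the owner of the
marked key of each pair. The owner of a marked key is thus known in constant
time. The owner of an unmarked key takes time $O(\log n')$: a grid query on its
row or column gives the other key of the same phrase, which is marked.

For example, the text of \cite{KN11} is parsed as
\verb'a|l|ab|ar|_|a_|la_|alabard|a$'. With \verb'$' and then \verb'_' sorted
before the letters, the owners of its 18 keys are listed below by pairs. The
underlined entries are a valid marking, and they spell out $id$.
\[
(\underline{9},5)\ (\underline{6},7)\ (1,\underline{3})\ (8,\underline{2})\
(\underline{4},9)\ (4,\underline{8})\ (\underline{5},2)\ (\underline{7},3)\
(6,\underline{1})
\]

\paragraph{Finding a Part of the Pattern.}
A key is compared with a query $Q_{1,q}$ on its first $q$ symbols, so it is
smaller than $Q$, begins with $Q$, or is larger than $Q$. Reading a symbol of a
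key is expensive, and we can afford only $O(q)$ reads per query.

\begin{fact}[\cite{FH11}]
\label{f:rmq}
For an array of $N$ elements of an ordered set, $O(N)$ bits suffice to find the
position of the leftmost minimum of any range in constant time, without access
to the array. By symmetry, the same holds for rightmost minima and for maxima.
\end{fact}

\begin{lemma}
\label{lem:search}
Let $M_1\le\cdots\le M_N$ be infinite strings over $[0,\sigma]$. With
$N\log\sigma+O(N)$ bits we can count the strings smaller than a query $Q_{1,q}$,
and those larger than it, in time $O(q+\log N)$ plus the time to read at most
$2q$ symbols of the strings.
\end{lemma}

\begin{proof}
Let $lcp[j]$ be the length of the longest common prefix of $M_j$ and $M_{j+1}$,
and let $c[j]=M_j[lcp[j]+1]$, which is arbitrary if $lcp[j]=\infty$. We store
$c$ and the structures of Fact~\ref{f:rmq} for leftmost and rightmost minima of
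$lcp$. We do not store $lcp$.

The search keeps an interval $[u,v]$, initially $[1,N]$, such that the strings
before it are smaller than $Q$ and those after it are larger. It proceeds in
rounds $d=1,\ldots,q$. At the start of round $d$ the interval is some $[a,b]$
whose strings all begin with $Q_{1,d-1}$. Their $d$th symbols are nondecreasing,
so they divide $[a,b]$ into maximal \emph{runs} of equal symbols.

We read $M_a[d]$ and $M_b[d]$. After that, the run containing any $w\in[a,b]$,
and its symbol, can be found in constant time. If $M_a[d]=M_b[d]$, there is only
one run. Otherwise, for $a\le j<b$ we have $lcp[j]\ge d-1$, with equality
exactly when a run ends at $j$. So the run ends other than $b$ are the positions
of the minimum of $lcp[a,b-1]$. Let $f$ and $g$ be the leftmost and the
rightmost of them. The run of $w$
\begin{itemize}
\item starts at $a$ if $w\le f$, and otherwise just after the rightmost minimum
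of $lcp[f,w-1]$;
\item ends at $b$ if $w>g$, and otherwise at the leftmost minimum of $lcp[w,g]$;
\item has symbol $M_b[d]$ if it ends at $b$, and $c[j]$ if it ends at $j<b$.
\end{itemize}

A step of the search takes the run containing $\lfloor(u+v)/2\rfloor$. If its
symbol is $Q_d$, the run becomes the new interval and the round ends. If its
symbol is smaller, $u$ moves just past the run; if larger, $v$ moves just before
it. Throughout the round, $[u,v]$ is a union of runs. We stop when the interval
is empty or round $q$ ends, and return $u-1$ and $N-v$.

The interval never grows, and each step either ends a round or at least halves
the interval. Hence there are at most $q+\log N+1$ steps. \qed
\end{proof}

We apply Lemma~\ref{lem:search} to the $n'$ marked keys, whose symbols can be
read in time $O(th)$. Suppose that $r$ of them are smaller than $Q$. Then every
key before pair $r$ is smaller than $Q$, and no key after pair $r+1$ is.
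Comparing $Q$ directly with the at most four keys in those two pairs gives the
number of smaller keys in the whole list. The larger keys are counted
symmetrically. Each direct comparison takes time $O(\log n'+qth)$, including the
time to find the owner. So the exact interval of the keys that begin with $Q$ is
found in time
\begin{equation}
\label{eq:search}
O(qth+\log n').
\end{equation}

\paragraph{Joining the Two Parts.}
Take a primary occurrence. Let $e_k$ be the first phrase end it contains, and
suppose that $e_k$ is its $i$th position. Then $p_{1,i}$ is a suffix of $Z[k]$
and $p_{i+1,m}$ is a prefix of $T_{e_k+1,n}$. Conversely, any $i\in[1,m]$ and
$k$ with these two properties give a primary occurrence at $e_k-i+1$ whose first
phrase end is $e_k$.

As $p$ contains no 0, the two properties say that the keys of phrase $k$ begin
with $0\cdot(p_{1,i})^{rev}$ and $1\cdot p_{i+1,m}$. For each $i\in[1,m]$ we
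therefore find the intervals of keys beginning with these two strings, and list
the grid points in their product. One coordinate of each point is marked and
gives $k$. Every primary occurrence is reported exactly once. By
(\ref{eq:search}) and Fact~\ref{f:grid}, the time is $O(tm^2h+m\log n')$ plus
$O(\log n')$ per occurrence.

\subsection{Secondary Occurrences}
\label{sec:secondary}

A secondary occurrence at $x$ lies inside a unique phrase $k$ and avoids its
last position. So there is an occurrence at $x-\Delta_k<x$, inside the source of
$Z[k]$, which we call its \emph{parent}. This makes the occurrences a forest
whose roots are the primary ones. The children of an occurrence at $x$ are at
the positions $x+\Delta_k$, one for each phrase $k$ whose source contains
$[x,x+m-1]$. It remains to list those phrases.

Let $F[j]$ be the end of the source of phrase $P^{-1}[j]$, that is, of the
source starting at $S[j]$. We store only the structure of Fact~\ref{f:rmq} for
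maxima of $F$. An entry of $F$ can be computed in time $O(\log n')$.

A binary search on $S$ gives the range $[1,r]$ of the sources that start at or
before $x$. To process a nonempty range, find the position $j$ of its maximum in
$F$. If $F[j]<x+m-1$, no source in the range contains the occurrence. Otherwise
report phrase $P^{-1}[j]$ and process the subranges on both sides of $j$. This
is the usual reporting recursion \cite{Mut02}. An occurrence with $\kappa$
children leads to at most $2\kappa+1$ ranges, each costing $O(\log n')$.
Traversing the forest from its roots thus reports every occurrence once, in
total time $O(occ\log n')$.

\paragraph{Final Bounds.}
The index consists of the following parts. Each size is given up to $O(n')$
bits.
\begin{center}
\begin{tabular}{l@{\qquad}l}
Part & Bits \\ \hline
phrase ends and $S$ & $2n'\log(n/n')$, plus $o(n)$ for $t=O(1)$ \\
$P$, $id$ and the grid & $3n'\log n'$ \\
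$L$ and $c$ & $2n'\log\sigma$ \\
mark bits and three structures of Fact~\ref{f:rmq} & $O(n')$
\end{tabular}
\end{center}
A pattern occurs exactly when it has a primary occurrence, so existence is
decided by testing the $m$ rectangles for emptiness. Adding up, we have proved
the following.

\begin{theorem}
Let $T_{1,n}$, over $[1,\sigma]$, have an LZ-parsing with $n'$ phrases and
height $h$. Then $T$ has a self-index of
\[ 2n'\log n+n'\log n'+2n'\log\sigma+O(n')+o(n) \]
bits that
\begin{enumerate}
\item extracts any substring of length $\ell$ in time $O(\ell h)$, or
$O(\ell+h)$ on LZ-End;
\item decides whether $p_{1,m}$ occurs in time $O(m^2h+m\log n')$;
\item locates its $occ$ occurrences in time $O(m^2h+(m+occ)\log n')$.
\end{enumerate}
The $o(n)$ term can be removed if the extraction times and the terms $m^2h$ are
multiplied by $O(1+\log(n/n'))$.
\end{theorem}

Each of these bounds is at least as strong as its counterpart in \cite{KN11}. In
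terms of the compressed size $|LZ|=n'(2\log n+\log\sigma)$, the version without
the $o(n)$ term takes at most $2|LZ|-n'\log n+O(n')$ bits. This is below $2|LZ|$
for large $n$, whatever the alphabet size.

\section{Conclusions}

The Kreft--Navarro bounds can be reached with a sorted list in place of the two
tries. The marking lemma gives direct access to half of that list with one
pointer per phrase, and a binary search over runs returns exact intervals. The
marking uses no property of LZ77, so it may serve other indexes that join two
sorted orders on a grid.

We have not implemented the index or studied its construction in small space. It
would be interesting to see how it compares in practice with the variants tested
in \cite{KN11}.

\end{document}
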